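# Bounded Conditional Mutual Information Requires Exponentially Large Output Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Haghifam, Dziugaite, Moran and Roy showed that some VC classes have no *proper* learner with empirical risk $O(1/n)$ and bounded conditional mutual information (CMI). Their obstruction is statistical, and it disappears once the learner may take a majority of three concepts. We show that the impossibility nevertheless extends far beyond proper learning.

For every $d\ge5$ we construct a class of VC dimension at most $d$ on which bounded CMI and empirical risk $O(1/n)$ are incompatible for every learner whose outputs lie in *any* class of VC dimension at most $2^d/(16(d+1))$. For our class this threshold is sharp up to a factor $O(d)$. For output classes of dimension $O(d)$ we prove a CMI lower bound of $\Omega(d\log^{**}(n/d))$, although such learners can attain both the optimal risk and evaluated CMI $O(d)$. The case of completely unrestricted outputs remains open.

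## 1 Introduction

The CMI framework of Steinke and Zakynthinou [1] bounds generalization error by the information that a learner's output reveals about which half of a supersample was used for training. Every class of VC dimension $d$ has an empirical risk minimizer (ERM) with CMI $O(d\log n)$ [1]. Steinke and Zakynthinou asked whether CMI $O(d)$ is possible [2]. In the realizable setting this would recover the optimal expected risk $O(d/n)$.

Haghifam, Dziugaite, Moran and Roy gave a negative answer for proper learners.

**Theorem 1.1** ([3, Thm. 4.4]). *There is no function $f$ and constant $c$ such that every class of VC dimension $d$ has a proper learner which, for all $n\ge d$, has CMI at most $f(d)$ under every distribution and expected empirical risk at most $cd/n$ on every realizable sample.*

Their proof observes that such a learner would have risk $O(1/n)$, which proper learners cannot always achieve [4]. The argument says nothing about improper learners. A majority of three ERMs already has expected risk $O(d/n)$ [5]. Hanneke and Wang [6] recently showed that a further majority of five also has *evaluated* CMI $O(d)$, and they left the question for CMI open. It is therefore natural to expect a suitable vote of a few concepts to have bounded CMI.

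We show that this expectation is false. Define the *range dimension* of a learner $\mathcal A_n$ to be the least VC dimension of a class that contains its output almost surely, on every input. This class may depend on $n$ and need not be related to the class being learned. Proper learners have range dimension at most $d$. Votes of $t$ concepts have range dimension $O(td\log 2t)$.

Below, $\log^{**}$ counts iterations of $\log^*$. It tends to infinity, very slowly.

**Theorem 1.2.**

(a) *There are absolute constants $c,C>0$ with the following property. For every $d\ge5$ there is a class of VC dimension at most $d$ such that, for every $n$ and every learner $\mathcal A_n$ of range dimension at most $2^d/(16(d+1))$, some realizable distribution $\mathcal D$ satisfies*
$$\mathrm{CMI}_{\mathcal D}(\mathcal A_n)+n\,\mathbb E\hat R_{S_n}(\mathcal A_n(S_n))\ \ge\ c\,(\log^{**}n-\log^{**}d-C).$$

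(b) *For every $\tau\ge1$ there are $c_\tau,C_\tau>0$ with the following property. For every $d\ge C_\tau$ there is a class of VC dimension at most $d$ such that, for every $n$ and every learner $\mathcal A_n$ of range dimension at most $\tau d$, some realizable $\mathcal D$ satisfies*
$$\mathrm{CMI}_{\mathcal D}(\mathcal A_n)+n\,\mathbb E\hat R_{S_n}(\mathcal A_n(S_n))\ \ge\ c_\tau\,d\,(\log^{**}(n/d)-C_\tau).$$

Part (a) with $d\ge12$ implies Theorem 1.1.

### 1.1 Contributions

1. We extend Theorem 1.1 from proper learners to all learners of range dimension up to $2^d/(16(d+1))$. To our knowledge, this is the first proof that CMI must be unbounded for a family of improper binary learners that includes statistically optimal ones.
2. We separate CMI from evaluated CMI. Among learners with range dimension $O(d)$ and empirical risk $O(d/n)$, the best evaluated CMI is $O(d)$, while the best CMI can be $\Omega(d\log^{**}(n/d))$ (Corollary 3.2).
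3. We show that the exponential threshold is the right one for our class. It has a consistent learner with bounded CMI and range dimension $O(2^d)$ (Theorem 4.1).

Two earlier obstructions are related to ours. Chase et al. [7] showed that embedding a VC class in an extremal class can require an exponential increase in dimension. Hanneke and Shaeiri [8] showed that stable compression schemes can require $\Omega(d^2)$ examples. Neither result bounds CMI from below.

Several ingredients of our proof have precedents.

- Lemma A.1 is an averaged form of the "shrinking of indiscernibles" from model theory [9]. Ramsey arguments were used for threshold lower bounds in [10, 11].
- Lemma A.2 is a version of a known recursive construction [12, 13].
- Bounding CMI from below by identifying training examples follows the approach of [14].

The new ingredient is a tree of threshold problems that forces a learner of small range dimension to expose a training example at many different levels.

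## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{1,2,\dots\}$. Logarithms are natural, and all input spaces are countable. For a classifier $g$, we write $R_{\mathcal D}(g)$ for its zero-one risk and $\hat R_s(g)$ for its empirical risk on a sample $s$. A distribution is *realizable* by $\mathcal H$ if some $h\in\mathcal H$ has zero risk. Learners may be randomized.

### 2.1 Conditional mutual information of an algorithm

Let $Z$ be a $2\times n$ array of independent draws from $\mathcal D$, and let $U$ be an independent uniform element of $\{0,1\}^n$. The training sample $S_n=Z_U$ takes from each column the entry selected by $U$. Define
$$\mathrm{CMI}_{\mathcal D}(\mathcal A_n)=I(\mathcal A_n(S_n);U\mid Z).$$
The *evaluated* CMI (eCMI) replaces $\mathcal A_n(S_n)$ by its array of losses on $Z$. We use the following inequality of [1]:
$$\mathbb E R_{\mathcal D}(\mathcal A_n(S_n))\le 2\,\mathbb E\hat R_{S_n}(\mathcal A_n(S_n))+\frac{3\,\mathrm{CMI}_{\mathcal D}(\mathcal A_n)}{n}.\tag{1}$$

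### 2.2 An information inequality and iterated logarithms

Suppose that $U$ is independent of $Y$, and let $U'$ be a copy of $U$ independent of $(g,Y)$. The Donsker–Varadhan inequality gives, for every bounded $\Psi$,
$$I(g;U\mid Y)\ge \mathbb E\,\Psi(g,U,Y)-\log\mathbb E\,e^{\Psi(g,U',Y)}.\tag{2}$$

Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(t+1)=2^{\mathrm{tow}(t)}$. Let $\log^*x$ be the least $t$ with $\mathrm{tow}(t)\ge x$. Let $\log^{**}x$ be the number of applications of $\log^*$ needed to bring $x$ down to at most $1$.

## 3 CMI of Learners with Small Range Dimension

Let $\mathcal X_r$ be the set of integer tuples $x=(t_1<\dots<t_{2r})$ in $\mathbb N^{2r}$. We identify $x$ with the union of intervals $\bigcup_{i=1}^r(t_{2i-1},t_{2i}]$. On the input space $[k]\times\mathcal X_r$, define
$$\mathcal H_{k,r}=\{h_\theta:\theta\in\mathbb N^k\},\qquad h_\theta(b,x)=\mathbb 1[\theta_b\in x].$$
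We call $b$ the *block* of the input. Any $q$ inputs in one block receive at most $2rq+1$ labelings. Hence
$$\mathrm{VC}(\mathcal H_{k,r})\le k\,d_r,\qquad d_r=\max\{q:2^q\le 2rq+1\}=O(\log 2r).$$

**Theorem 3.1.** *There is an absolute constant $C_0$ such that the following holds. Let $k,m,n\ge1$ and $r=2m+1$, and let $\mathcal A_n$ have range dimension at most $km/4$. Then some finitely supported distribution $\mathcal D$, realizable by $\mathcal H_{k,r}$, satisfies*
$$\mathrm{CMI}_{\mathcal D}(\mathcal A_n)+2n\,\mathbb E R_{\mathcal D}(\mathcal A_n(S_n))\ \ge\ \frac{k}{6C_0}\bigl(\log^{**}(n/k)-\log^{**}m-C_0\bigr).$$

*Proof sketch.* Consider a single block. After passing to a suitable subset of $\mathbb N$, each classifier in a class of small VC dimension is sensitive to the endpoints of its input only at a few locations, which we call active.

We arrange the possible locations as the leaves of a tree with $J$ levels. Each node gets an independent random threshold problem, and the target lies on a path that solves the problem at every node along it. For every level and every set of $m$ nodes at that level, the distribution gives mass $1/n$ to examples that test those nodes together.

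At each level, either some active leaf solves the threshold problem at its node, or the classifier pays risk $1/(4n)$. The threshold problems are chosen so that any solution points to a particular training example. So each level costs either $\Omega(1/n)$ risk or $\Omega(1)$ information. The full proof is in Appendix B. ∎

*Proof of Theorem 1.2.* By (1), the left side in Theorem 3.1 is at most seven times the left side in Theorem 1.2.

For (a), take $k=1$ and $m=\lfloor 2^d/(4(d+1))\rfloor\ge1$. Then $r\le3m$, so $2r(d+1)+1<2^{d+1}$ and $d_r\le d$. An integer that is at most $2^d/(16(d+1))$ is at most $m/4$. Finally, $\log^{**}m\le\log^{**}d+1$.

For (b), choose $m=m(\tau)$ with $m\ge 8\tau d_{2m+1}$. For $d\ge d_r$, take $k=\lfloor d/d_r\rfloor$. Then $d/(2d_r)\le k\le d$ and $km/4\ge\tau d$. ∎

### 3.1 A Separation Between CMI and Evaluated CMI

**Corollary 3.2.** *There is an absolute constant $\tau$ such that every class of VC dimension at most $d$ has a learner with range dimension at most $\tau d$, expected empirical risk $O(d/n)$ and eCMI $O(d)$ in the realizable setting. In contrast, for all large $d$ there is such a class on which every learner with the first two properties satisfies*
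$$\sup_{\mathcal D}\mathrm{CMI}_{\mathcal D}(\mathcal A_n)=\Omega\bigl(d\log^{**}(n/d)\bigr)\qquad\text{as }n/d\to\infty,$$
*where the supremum is over realizable distributions.*

*Proof.* Hanneke and Wang [6] prove the following. If a base learner has expected risk at most $R(n)$ on all realizable distributions, then their randomized majority of five copies has eCMI $O(nR(n/5))$ and expected empirical risk at most $5R(n/5)$.

Take as base learner a majority of three ERMs, for which $R(n)=O(d/n)$ [5]. The output is a fixed Boolean function of fifteen concepts, so its range dimension is $O(d)$. The second assertion is Theorem 1.2(b). ∎

## 4 Bounded CMI with an Exponentially Large Range

A compression scheme is *stable* if its compression map is symmetric and deleting examples outside the compression set does not change the reconstructed classifier. By [3, Thm. 3.4], a stable scheme of size $K$ has CMI at most $2K\log2$ for all realizable distributions and all $n\ge K$.

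**Theorem 4.1.** *The class $\mathcal H_{1,r}$ has a consistent learner that outputs a majority of $2r+3$ concepts and has CMI at most $(4r+4)\log2$ for all $n$ and all realizable distributions. Its range dimension is $O(r\log 2r)$.*

For the class in Theorem 1.2(a), we have $r\log 2r=O(2^d)$. So the least range dimension that permits bounded CMI with empirical risk $O(1/n)$ lies between $2^d/(16(d+1))$ and $O(2^d)$.

*Proof.* For an example $z$, let $E(z)=\{\theta:h_\theta\text{ errs on }z\}$. This set consists of at most $r+1$ maximal intervals of $\mathbb N$. Given a realizable sample, put $\theta_1=1$ and do the following for $t=1,\dots,2r+2$.

- If $h_{\theta_t}$ is consistent with the sample, stop and output it.
- Otherwise, select the example whose maximal error interval through $\theta_t$ extends farthest to the right. Break ties by a fixed enumeration of all examples. Let $\theta_{t+1}$ be the first integer after that interval.

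If the procedure does not stop, output the majority of $h_{\theta_1},\dots,h_{\theta_{2r+3}}$. On a non-realizable sample, output $h_1$.

By induction, each $\theta_t$ is at most the target parameter, so every selected interval is finite. A maximal error interval of a sample point that contains $\theta_t$ ends before $\theta_{t+1}$. Hence at most $r+1$ of the $2r+3$ voters err on any sample point, and the output is consistent.

The procedure selects at most $2r+2$ examples. It runs identically on every subsample that contains them. Retain these examples, pad to size $2r+2$ using the enumeration, and reconstruct by rerunning the procedure. This is a stable scheme, which gives the CMI bound for $n\ge2r+2$. For smaller $n$, CMI is at most $n\log2$.

The possible outputs induce at most $(2rq+1)^{2r+3}$ labelings of $q$ inputs. This bounds the range dimension by $O(r\log 2r)$. ∎

## 5 Remaining Gaps and Open Questions

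We do not settle whether every VC class has a learner with CMI $O(d)$ and empirical risk $O(d/n)$ when its outputs are unrestricted. Theorem 1.2 shows that such a learner would need range dimension $2^{\Omega(d)}$ on some classes. In particular, it could not always output a vote of polynomially many concepts. Nor could it be a proper learner for a superclass of polynomial dimension.

We also do not know the optimal growth rate of CMI for range dimension $O(d)$, and we do not claim that $\log^{**}$ is tight. The rate arises because each level of our tree increases the required sample size by a tower function.

## References

[1] T. Steinke and L. Zakynthinou. Reasoning about generalization via conditional mutual information. COLT, 2020.

[2] T. Steinke and L. Zakynthinou. Open problem: Information complexity of VC learning. COLT, 2020.

[3] M. Haghifam, G. K. Dziugaite, S. Moran and D. M. Roy. Towards a unified information-theoretic framework for generalization. NeurIPS, 2021.

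[4] O. Bousquet, S. Hanneke, S. Moran and N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. COLT, 2020.

[5] I. Aden-Ali, M. M. Høgsgaard, K. G. Larsen and N. Zhivotovskiy. Majority-of-three: The simplest optimal learner? COLT, 2024.

[6] S. Hanneke and J. Wang. The optimal information complexity of VC learning. arXiv:2610.10600, 2026.

[7] Z. Chase, B. Chornomaz, S. Hanneke, S. Moran and A. Yehudayoff. Dual VC dimension obstructs sample compression by embeddings. COLT, 2024.

[8] S. Hanneke and A. Shaeiri. Refuting the RTD, NCTD, and stable sample compression conjectures. arXiv:2612.23478, 2026.

[9] P. Simon. *A Guide to NIP Theories*. Cambridge University Press, 2015.

[10] N. Alon, R. Livni, M. Malliaris and S. Moran. Private PAC learning implies finite Littlestone dimension. STOC, 2019.

[11] R. Livni and S. Moran. A limitation of the PAC-Bayes framework. NeurIPS, 2020.

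[12] M. Bun, K. Nissim, U. Stemmer and S. Vadhan. Differentially private release and learning of threshold functions. FOCS, 2015.

[13] S. K. Jakobsen, T. B. Sørensen and V. Conitzer. Timeability of extensive-form games. ITCS, 2016.

[14] I. Attias, G. K. Dziugaite, M. Haghifam, R. Livni and D. M. Roy. Information complexity of stochastic convex optimization: Applications to generalization, memorization, and tracing. ICML, 2024.

## Appendix A. Auxiliary Lemmas

### A.1 Classifiers from a VC class have few active leaves

Fix $k,r,Q\ge1$. A *grid* is a family of nonempty finite sets $C_{b,p,i}\subset\mathbb N$ of equal size, indexed by $b\in[k]$, $0\le p\le Q$ and $i\in[2r]$. We require each set to lie entirely to the left of the next in the lexicographic order of $(b,p,i)$.

A *profile* is a nondecreasing vector $\xi\in\{0,\dots,Q\}^{2r}$. Let $x_b(\xi)$ be the random input $(b,(t_1,\dots,t_{2r}))$ whose endpoints are independent, with $t_i$ uniform on $C_{b,\xi_i,i}$. For a classifier $g$, put
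$$\bar g_b(\xi)=\mathbb P\bigl(g(x_b(\xi))=1\bigr).$$

We call the elements of $[Q]$ *leaves*. A leaf $p$ is *active* for $g$ in block $b$ if there are profiles $\xi,\xi'$ that differ only in one coordinate, where they equal $p-1$ and $p$, such that
$$|\bar g_b(\xi)-\bar g_b(\xi')|\ge\gamma:=\frac1{2Q}.$$

**Lemma A.1.** *Let $\mathcal G$ be a class on $[k]\times\mathcal X_r$ with VC dimension $\rho<\infty$. There is a grid for which every $g\in\mathcal G$ has at most $2\rho$ active pairs $(b,p)$.*

*Proof.* Consider lists of $\rho+1$ inputs. The *shape* of a list records its blocks and the relative order, including ties, of all its endpoints. Its *trace* is the set of label vectors that $\mathcal G$ gives it.

Color each set $A\subset\mathbb N$ of size $2r(\rho+1)$ by the following function. It maps each shape to the trace of the list of that shape whose distinct endpoints form an initial segment of $A$. There are finitely many colors, so Ramsey's theorem gives an infinite homogeneous set $\Omega\subseteq\mathbb N$. For lists with endpoints in $\Omega$, the trace depends only on the shape.

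Let the grid consist of successive runs of $B$ elements of $\Omega$, where $B>4r(\rho+1)^2/\gamma$.

Suppose that some $g\in\mathcal G$ has more than $2\rho$ active pairs. Choose $\rho+1$ of them, say $(b_e,p_e)$ for $e\in[\rho+1]$, with all $p_e$ of the same parity. For each $e$, fix profiles witnessing activity, and let $i_e$ be the coordinate where they differ. Put
$$P_e=\Omega\cap\bigl[\min C_{b_e,p_e-1,i_e},\ \max C_{b_e,p_e,i_e}\bigr].$$
The sets $P_e$ are pairwise disjoint.

Draw the other $2r-1$ endpoints according to these profiles, independently for different $e$, and call them $y_e$. Both profiles are nondecreasing, so the endpoints with index below $i_e$ lie to the left of $P_e$, and those with index above $i_e$ lie to its right. Thus inserting any $u\in P_e$ into $y_e$ gives a valid input $x_e(u)$ in block $b_e$.

By activity, the map $u\mapsto g(x_e(u))$ is nonconstant on $P_e$ with probability at least $\gamma$. Condition on this event for every $e$. The $y_e$ remain independent, and each of their coordinates takes any given value with probability at most $1/(\gamma B)$.

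Let $u_e^0<u_e^1$ be the first two consecutive elements of $P_e$ between which $g(x_e(\cdot))$ changes value. They depend only on $y_e$. The probability that some coordinate of some $y_{e'}$, with $e'\ne e$, belongs to some $\{u_e^0,u_e^1\}$ is at most $4r(\rho+1)^2/(\gamma B)<1$. Fix an outcome in which this does not happen.

The lists $(x_e(u_e^{\sigma_e}))_{e}$, for $\sigma\in\{0,1\}^{\rho+1}$, now all have the same shape, and hence the same trace. As $\sigma$ varies, the labels that $g$ gives these lists range over all of $\{0,1\}^{\rho+1}$. So the common trace is $\{0,1\}^{\rho+1}$, and $\mathcal G$ shatters $\rho+1$ inputs. This is a contradiction. ∎

### A.2 Increasing sequences that hide their indices

For a sequence $v$ and an index set $I$, let $v_I$ list the entries with indices in $I$, in order and without their indices.

**Lemma A.2.** *Let $N,L\ge1$ and $0<\varepsilon\le1$, and put $T=\lceil L(L+1)N/\varepsilon\rceil$. There are $M\le\mathrm{tow}(4T)$ and a random sequence $v_1<\dots<v_N$ in $[M]$ with the following properties.*

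(i) *If $|I|=|I'|\le L$, then the laws of $v_I$ and $v_{I'}$ are within total variation distance $\varepsilon$.*

(ii) *Let $|I|<L$, and let $a$ be an integer-valued random variable that is conditionally independent of $v$ given $v_I$. Then*
$$\mathbb P\bigl(\exists\,t\in[N-1]:\ t,t+1\notin I\ \text{ and }\ v_t\le a<v_{t+1}\bigr)\le N\varepsilon .$$

*Proof.* We construct, by induction on $\ell$, a sequence in $[\mu_\ell]$ that satisfies (i) for index sets of size at most $\ell$, with error $\ell(\ell+1)N/T$. For $\ell=0$, take $v_t=t$ and $\mu_0=N$.

Let $u$ be the sequence for $\ell-1$. Put $u_0=0$ and $\mu=\mu_{\ell-1}$. Given $u$, draw independent $\eta_0,\dots,\eta_{N-1}$, with $\eta_t$ uniform on $[T^{\mu-u_t}]$. Set
$$v_i=\eta_0+\dots+\eta_{i-1},\qquad \mu_\ell=NT^{\mu}.$$

Fix $i_1<\dots<i_q$ with $q\le\ell$, and put $i_0=0$ and $v_0=0$. Given $u$, the increments $v_{i_{e+1}}-v_{i_e}$, for $0\le e<q$, are independent. Each equals $\eta_{i_e}$ plus an independent shift of size at most $NT^{\mu-u_{i_e}-1}$. Its law is therefore within $N/T$ of the uniform law on $[T^{\mu-u_{i_e}}]$.

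Consequently, $(v_{i_1},\dots,v_{i_q})$ is within $qN/T$ of a randomized function of $(u_{i_1},\dots,u_{i_{q-1}})$, and this function does not depend on the indices. When two index sets are compared, the error grows by at most $2\ell N/T$. This completes the induction and proves (i).

Each step replaces $x=\max(\mu_\ell,T)$ by at most $x^{x+1}\le2^{2^{2^x}}$. So $\mu_L\le\mathrm{tow}(T+3L)\le\mathrm{tow}(4T)$.

For (ii), suppose that $t,t+1\notin I$. The index $t$ has the same position in $I\cup\{t\}$ as $t+1$ has in $I\cup\{t+1\}$. By (i), the laws of $(v_I,v_t)$ and $(v_I,v_{t+1})$ are within $\varepsilon$. In both cases $a$ is generated from $v_I$ by the same kernel. Hence
$$\mathbb P(v_t\le a<v_{t+1})=\mathbb P(v_t\le a)-\mathbb P(v_{t+1}\le a)\le\varepsilon.$$
Summing over $t$ proves (ii). ∎

## Appendix B. Proof of Theorem 3.1

### B.1 Parameters and the tree

Put $K_1=m$. Given $K_j$, define
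$$\lambda_j=\binom{K_j}{m},\qquad \ell_j=200\lambda_j,\qquad N_j=600\,m\,\ell_j^2,\qquad \varepsilon_j=\frac1{200\,mK_jN_j}.$$
Apply Lemma A.2 with length $2N_j$, with $L=2\ell_j+1$, and with error $\varepsilon_j$. Let $\nu_j$ be the law of the resulting sequence, whose entries lie in $[M_j]$. Put $K_{j+1}=K_jM_j$.

The numbers $\lambda_j,\ell_j,N_j$ and $1/\varepsilon_j$ are at most $(2K_j)^{O(K_j)}$, so $K_{j+1}\le\mathrm{tow}\bigl((2K_j)^{O(K_j)}\bigr)$. Two applications of $\log^*$ bring this below $K_j+O(1)$. Thus, for an absolute constant $C_0$,
$$\log^{**}K_{j+1}\le\log^{**}K_j+C_0 .$$

If $K_2>n/k$, the right side of the theorem is nonpositive and there is nothing to prove. Otherwise, let $J\ge1$ be the largest integer with $K_{J+1}\le n/k$. Then $\log^{**}(n/k)\le\log^{**}m+C_0(J+1)$. It therefore suffices to find a realizable $\mathcal D$ with
$$\mathrm{CMI}_{\mathcal D}(\mathcal A_n)+2n\,\mathbb ER_{\mathcal D}(\mathcal A_n(S_n))\ge kJ/6.\tag{3}$$
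Since $M_j\ge2N_j$, we have $K_{j+1}-K_j\ge\lambda_j$. Summing over $j$ gives
$$k\sum_{j\le J}\lambda_j\le n.\tag{4}$$

Put $Q=K_{J+1}$. Identify the leaves $[Q]$, in lexicographic order, with the strings
$$(a_0,a_1,\dots,a_J)\in[m]\times[M_1]\times\dots\times[M_J].$$
A *node of level $j$* is a prefix $w=(a_0,\dots,a_{j-1})$. There are $K_j$ such nodes, and the leaves below each one form an interval.

Apply Lemma A.1 to a class of VC dimension at most $km/4$ that contains the outputs of $\mathcal A_n$. Fix the resulting grid. Every output has at most $km/2$ active pairs. Call a block *crowded* for $g$ if it has more than $m$ active leaves. Every output has fewer than $k/2$ crowded blocks.

### B.2 The random distribution

For every block $b$, level $j\in[J]$ and node $w$ of level $j$, independently draw a sequence $v^{b,w}\sim\nu_j$. Let $V$ be the collection of these sequences.

We generate an example from $V$ and an independent random *ticket*. A ticket has type $(b,j)$ with probability $\lambda_j/n$, for each $b\in[k]$ and $j\in[J]$. Otherwise it is blank. These probabilities are valid by (4).

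A ticket of type $(b,j)$ carries the following independent uniform choices:

- a set $W$ of $m$ nodes of level $j$;
- for each $w\in W$, indices $i_w\in\{1,\dots,N_j\}$ and $i'_w\in\{N_j+1,\dots,2N_j\}$;
- a label $y\in\{0,1\}$;
- the positions within the grid sets that will be used to draw the endpoints.

We say that the ticket *names* $(b,w,i_w)$ and $(b,w,i'_w)$ for every $w\in W$.

The *window* of $w\in W$ is the set of leaves below $w$ with
$$v^{b,w}_{i_w}\le a_j<v^{b,w}_{i'_w}.$$
Let $F$ consist of the $m$ windows together with all leaves below no node of $W$. The latter leaves form $m+1$ possibly empty intervals, lying before, between and after the nodes of $W$. Listing all $r=2m+1$ intervals in order, we write
$$F=\bigcup_{i=1}^r(\alpha_i,\beta_i],\qquad 0\le\alpha_1\le\beta_1\le\dots\le\alpha_r\le\beta_r\le Q.$$
Define the profiles
$$\xi^1=(\alpha_1,\beta_1,\dots,\alpha_r,\beta_r),\qquad \xi^0=(\alpha_1,\alpha_1,\dots,\alpha_r,\alpha_r).$$
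The ticket produces the example $(x_b(\xi^y),y)$. A blank ticket produces a fixed realization of $x_1(0,\dots,0)$, with label $0$. Let $\mathcal D_V$ be the law of the example given $V$.

**Realizability.** For a leaf $p$, consider the parameter $\theta_b=\min C_{b,p,1}$. It lies in an interval with endpoints in $C_{b,\alpha,i}$ and $C_{b,\beta,i+1}$ exactly when $\alpha<p\le\beta$. So it labels $x_b(\xi^0)$ by $0$ and labels $x_b(\xi^1)$ by $\mathbb 1[p\in F]$. For $b=1$, it also labels the blank example correctly.

In block $b$, choose the leaf $p$ recursively by $a_0=1$ and $a_j=v^{b,w}_{N_j}$, where $w=(a_0,\dots,a_{j-1})$. This leaf lies in every possible window of each of its ancestors, so it lies in every possible $F$. Hence $\mathcal D_V$ is realizable by $\mathcal H_{k,r}$.

### B.3 Small risk forces many hits

Consider a leaf whose ancestor at level $j$ is $w$. It is a *core leaf for $(b,j)$* if
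$$v^{b,w}_1\le a_j<v^{b,w}_{2N_j}.$$
A classifier $g$ *hits* $(b,j)$ if block $b$ is not crowded for $g$ and some leaf active in block $b$ is a core leaf for $(b,j)$. Let $H(g)$ be the number of pairs that $g$ hits.

Suppose that $b$ is not crowded and that $g$ does not hit $(b,j)$. Choose a set $W$ of $m$ nodes of level $j$ that contains the ancestors of all leaves active in block $b$. A ticket has type $(b,j)$ and carries this $W$ with probability exactly $1/n$.

Every leaf in a window is a core leaf. So for every choice of the indices, $F$ contains no active leaf. We can pass from $\xi^0$ to $\xi^1$ through profiles by raising the even coordinates one unit at a time. This takes at most $Q$ steps, and each step crosses a leaf of $F$. Therefore
$$|\bar g_b(\xi^1)-\bar g_b(\xi^0)|\le Q\gamma=\tfrac12 .$$
The conditional probability that $g$ errs on such a ticket is
$$\tfrac12\bigl(1-\bar g_b(\xi^1)\bigr)+\tfrac12\,\bar g_b(\xi^0)\ge\tfrac14 .$$

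Different pairs $(b,j)$ correspond to disjoint sets of tickets, and at least $k/2$ blocks are not crowded. Thus every output $g$ satisfies
$$H(g)\ge \frac{kJ}2-4n\,R_{\mathcal D_V}(g).\tag{5}$$

### B.4 Hits identify training examples

Generate the supersample from a $2\times n$ array $\Lambda$ of independent tickets, and let $g=\mathcal A_n(Z_U)$. A *training ticket* is one selected by $U$. We describe a rule that flags some entries of $\Lambda$ using only $(g,V,\Lambda)$.

For each pair $(b,j)$ hit by $g$, take the first leaf that is active in block $b$ and is a core leaf for $(b,j)$. Let $w$ be its ancestor at level $j$, and let $t$ satisfy $v^{b,w}_t\le a_j<v^{b,w}_{t+1}$. If exactly one of the $2n$ tickets names $(b,w,t)$ or $(b,w,t+1)$, flag that ticket. Tickets flagged for different pairs have different types, so they are distinct.

Fix $(b,j)$. We bound the probabilities of three bad events.

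**$E_1$: more than $\ell_j$ tickets have type $(b,j)$.** The expected number of such tickets is $2\lambda_j$. By Markov's inequality, $\mathbb P(E_1)\le0.01$.

**$E_2$: $E_1$ does not occur, and two different tickets name $(b,w,i)$ and $(b,w,i')$, where $w$ has level $j$ and $|i-i'|\le1$.** Condition on the types and the sets $W$. There are at most $\ell_j^2/2$ pairs of tickets of type $(b,j)$. Each pair shares at most $m$ nodes, and each shared node gives four pairs of indices. Each such pair of indices is within distance one with probability at most $3/N_j$. Therefore
$$\mathbb P(E_2)\le\frac{6m\ell_j^2}{N_j}=0.01.$$

**$E_3$: $E_1$ does not occur, and one of the first $m$ leaves active in block $b$ lies in an unnamed gap.** This means that its ancestor $w$ at level $j$ and its digit $a_j$ satisfy $v^{b,w}_t\le a_j<v^{b,w}_{t+1}$ for some $t$, although no training ticket names $(b,w,t)$ or $(b,w,t+1)$.

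Condition on values of $\Lambda$ and $U$ for which $E_1$ does not occur. This does not change the law of $V$. Fix a node $w$ of level $j$ and a number $e\in[m]$. Let $I$ be the set of indices $i$ such that some training ticket names $(b,w,i)$. Then $|I|\le2\ell_j$.

Let $a$ be the digit $a_j$ of the $e$-th leaf active in block $b$, provided that this leaf exists and lies below $w$. Otherwise put $a=0$. The variable $a$ is a function of $g$, because the grid was fixed before $V$ was drawn.

The training sample depends on $v^{b,w}$ only through $v^{b,w}_I$. The other sequences and the learner's randomness are independent of $v^{b,w}$. Hence $a$ is conditionally independent of $v^{b,w}$ given $v^{b,w}_I$. Lemma A.2(ii) and a union bound over $w$ and $e$ give
$$\mathbb P(E_3)\le K_j\,m\cdot2N_j\varepsilon_j=0.01.$$

Now suppose that $g$ hits $(b,j)$ and none of these events occurs. Since $E_3$ does not occur, some training ticket names $(b,w,t)$ or $(b,w,t+1)$. Since $E_2$ does not occur, no other ticket does. So the rule flags a training ticket for $(b,j)$.

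### B.5 The information bound

Define $\Psi$ by adding $\log(3/2)$ for every flagged training ticket and subtracting $\log2$ for every other flagged ticket.

A pair $(b,j)$ contributes at least $-\log 2$ to $\Psi$. Outside its three bad events, it contributes $\log(3/2)$ if it is hit and $0$ otherwise. Therefore
$$\mathbb E\Psi\ge\log(3/2)\,\mathbb EH(g)-0.03\,kJ\log3.\tag{6}$$

Now keep $(g,V,\Lambda)$, and hence the flags, fixed, and replace $U$ by an independent copy $U'$. The expectation of $e^\Psi$ factors over the columns:

- a column with no flag contributes $1$;
- a column with one flag contributes $\frac12\left(\frac32+\frac12\right)=1$;
- a column with two flags contributes $\frac32\cdot\frac12<1$.

So (2), with $Y=(V,\Lambda)$, gives $I(g;U\mid V,\Lambda)\ge\mathbb E\Psi$.

The pair $(V,\Lambda)$ determines $Z$ and is independent of $U$. The law of $g$ given $(V,\Lambda,U)$ depends only on $(Z,U)$. It follows that
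$$I(g;U\mid V,\Lambda)=\mathbb E_V\,\mathrm{CMI}_{\mathcal D_V}(\mathcal A_n).$$
Combining this identity with (5) and (6), we obtain
$$\mathbb E_V\,\mathrm{CMI}_{\mathcal D_V}(\mathcal A_n)+4\log(3/2)\,n\,\mathbb E R_{\mathcal D_V}(g)\ \ge\ kJ\left(\tfrac12\log\tfrac32-0.03\log3\right)\ \ge\ \frac{kJ}{6}.$$
Since $4\log(3/2)<2$, some value of $V$ gives a distribution $\mathcal D=\mathcal D_V$ that satisfies (3). This distribution is finitely supported and realizable, which proves the theorem. ∎
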